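\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\IQC}{\mathsf{IQC}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\QL}{\mathcal{QL}}
\newcommand{\QLr}{\mathcal{QL}_{\mathrm{rel}}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\rl}[1]{\lVert #1\rVert}
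\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{The Predicate Logic of $\HA+\MP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The predicate logic of an arithmetical theory consists of the first-order sentences all of whose arithmetical instances the theory proves. For Heyting Arithmetic $\HA$ it is intuitionistic predicate logic $\IQC$. We show that the predicate logic of $\HA$ with Markov's Principle is $\Pi^0_2$-complete, and hence has no recursive axiomatization (Theorem \ref{main}). If the quantifiers may be relativized, the logic is exactly $\IQC$ (Corollary \ref{relative}).
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Markov's Principle}, $\MP$, is the axiom schema
\[
\forall x(A\vee\neg A)\wedge\neg\neg\exists xA\to\exists xA,
\]
where $A$ is any arithmetical formula, possibly with parameters. This paper asks which laws of predicate logic hold in the theory $\HA+\MP$.

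The \emph{predicate logic} $\QL(T)$ of an arithmetical theory $T$ is defined by
\[
A\in\QL(T)\qquad\Longleftrightarrow\qquad \forall{*}\ \ T\vdash A^*.
\]
Here $A$ is a sentence of predicate logic, and $(\ )^*$ replaces its predicate letters by arithmetical formulas. If $(\ )^*$ may also restrict the quantifiers to a definable inhabited domain, we get the smaller logic $\QLr(T)$. For $\HA$ both logics are known.

\medskip
\noindent\textbf{Theorem.} (de Jongh--Leivant) \emph{$\QLr(\HA)=\QL(\HA)=\IQC$.}
\medskip

Markov's Principle is itself a schema of predicate logic, so $\QL(\HA+\MP)$ is larger than $\IQC$. The obvious conjecture is that it is axiomatized by this schema, stated for tuples of variables. We know of no earlier determination of either logic for $\HA+\MP$. The closest results are these:
\begin{itemize}
\item Dick de Jongh 1970 showed that the propositional logic of $\HA$ is intuitionistic, and that $\QLr(\HA)=\IQC$ \cite{deJongh}.
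\item Craig Smory\'nski 1973 showed that the propositional logic of $\HA+\MP$ is also intuitionistic \cite{Smorynski}.
\item Daniel Leivant 1975 proved $\QL(\HA)=\IQC$, and the same for a range of extensions of $\HA$ \cite{Leivant}. Jaap van Oosten 1991 gave a semantical proof for $\HA$ \cite{vanOosten}.
\item Valery Plisko 1977 used Tennenbaum's theorem to show that the predicate logic of realizability is not arithmetical \cite{Plisko77}. He later obtained $\Pi^0_2$-completeness for theories with Church's Thesis, among them Markov's Arithmetic $\HA+\MP+\mathsf{ECT}_0$ \cite{Plisko92}.
\item Albert Visser 2006 proved $\Pi^0_2$-completeness for the consistent r.e.\ extensions of $\HA$ with Church's Thesis under a uniqueness condition, and for $\HA^*$, the self-completion of $\HA$ \cite{Visser06}.
\end{itemize}
See \cite{JVV} for more of the history. Each theory in the last two items proves a classically false sentence. We show that the same complexity already occurs in $\HA+\MP$, a subtheory of $\PA$.

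\medskip
\noindent\textbf{Theorem.} \emph{$\QL(\HA+\MP)$ is $\Pi^0_2$-complete, and $\QLr(\HA+\MP)=\IQC$.}
\medskip

Thus the conjecture above is false, and no r.e.\ set of further axioms repairs it. The theorem also holds for r.e.\ extensions of $\HA+\MP$ by true negative sentences and transfinite induction.

The proof has two parts. The first resembles the method by which Ardeshir and Mojtahedi \cite{AM} reduce the $\Sigma_1$-provability logic of $\HA^*$ to that of $\HA$. They use the Beeson--Visser \emph{box translation} \cite{Visser82}, which guards every implication and universal quantifier by $\Box$. Translated formulas satisfy $A\to\Box A$, and the translation commutes with suitable substitutions \cite[Definition 2.4 and Lemma 2.7]{AM}. Our $\Box$ is the interior operator of a locally connected space, and we combine it with realizability. Connectedness validates $\MP$. A commutation lemma then reduces unprovability in $\HA+\MP$ to refutability in a topological model (Theorem \ref{reduction}).

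Several devices in this part are borrowed. Oracles that make a formula self-realizing come from Goodman \cite{Goodman}. The coding of predicate letters by recursively independent sets follows van Oosten \cite{vanOosten}. For realizability with many-valued oracles see \cite{LvO,Kihara}. Topological models of analysis go back to Scott \cite{Scott}, and the behaviour of $\MP$ and of the reals in sheaves over $\R$ is well known \cite{FH}.

The second part is new. It is a substitute for Tennenbaum's theorem that needs no form of Church's Thesis (Theorem \ref{categoricity}). Consider a function whose values are given only up to an error of $1$. Without choice, $\MP$ does not allow us to search for a large value of it. But a nonstandard model of arithmetic with a decidable diagram has a decidable proper cut, and membership in a cut is not affected by an error of $1$. In such a model the search succeeds. So a sentence saying that the search can fail has only standard models. The step from there to $\Pi^0_2$-completeness is the argument with partial truth definitions used by Vardanyan \cite{Vardanyan}, Plisko and Visser.

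\section{Definitions, conventions and basic facts}

The language $\La$ of arithmetic has $0,1,+,\cdot$ and $=$. Primitive recursive functions are used through their usual definitions in $\HA$ \cite{TD}. A formula is \emph{negative} if it contains neither $\vee$ nor $\exists$. The axioms of $\HA$ other than induction, including the equality axioms, are taken to be true negative sentences. A \emph{predicate formula} is built from predicate letters only, without equality or function symbols. A \emph{mixed formula} may contain both equations of $\La$ and predicate letters applied to variables. Our metatheory is classical.

\subsection{Predicate logics of arithmetical theories}

\begin{definition}
A \emph{substitution} $*$ assigns to each $n$-ary predicate letter $P$ an $\La$-formula $P^*(v_1,\dots,v_n)$, which may have parameters. It extends to mixed formulas by fixing equations and commuting with connectives and quantifiers. $\QL(T)$ is the set of predicate sentences $A$ such that $T\vdash A^*$ for every $*$.

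Let $A^D$ be $A$ with its quantifiers relativized to a fresh unary letter $D$. Then $\QLr(T)$ is the set of $A$ such that $(\exists vD(v)\to A^D)\in\QL(T)$.
\end{definition}

All the substitutions that we use to refute a sentence are parameter-free. Our results therefore also hold if parameters are forbidden.

\begin{definition}
The theory $\U$ is $\HA+\MP$ together with
\begin{itemize}
\item all true negative sentences,
\item the schema $\forall v(\forall u(u\prec v\to A(u))\to A(v))\to\forall vA(v)$, for each negative formula $u\prec v$ that defines a well-founded relation on $\N$.
\end{itemize}
\end{definition}

We use two classical facts. The first is the arithmetized completeness theorem of Hilbert and Bernays \cite[\S72]{Kleene}: a classically satisfiable predicate sentence has a model with domain $\N$ and arithmetical relations. The second is the relativized form of a theorem of Kleene and Post \cite{KP}.

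\begin{lemma}\label{KP}
For every arithmetical set $Z$ there is an arithmetical set $C\subseteq\N^2$ such that no column $C_k=\{m\mid (k,m)\in C\}$ is recursive in $Z$ and $\{(l,m)\in C\mid l\neq k\}$.
\end{lemma}

\subsection{Topological models}

For a subset $Y$ of a topological space, $\Box Y$ is the interior of $Y$.

\begin{definition}
A \emph{topological model} is a space $X$ with an open set $\val{P(\bar a)}$ for each letter $P$ under consideration and each tuple $\bar a$ of natural numbers. A true equation has value $X$. A false equation and $\bot$ have value $\emptyset$. We interpret $\wedge$ by intersection, $\vee$ and $\exists$ by union, and put
\[
\val{A\to B}:=\Box\bigl((X\setminus\val A)\cup\val B\bigr),\qquad
\val{\forall vA}:=\Box\bigcap_{n\in\N}\val{A(n)}.
\]
The model is \emph{good} if $X$ has a basis $J_0,J_1,\dots$ of nonempty connected open sets such that
\begin{itemize}
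\item the relation $J_i\subseteq J_k$ is arithmetical,
\item for each mixed formula $A(\bar v)$, the relation $J_i\subseteq\val{A(\bar a)}$ is arithmetical in $i,\bar a$.
\end{itemize}
\end{definition}

Intuitionistic logic is sound for topological models. An $\La$-sentence has value $X$ if it is true and $\emptyset$ if it is false.

\begin{lemma}\label{good}
Let $X$ be one of the following spaces:
\begin{enumerate}
\item $\R$, with the basis of bounded open intervals with rational endpoints,
\item an arithmetical preorder on an arithmetical set, with upward closed sets as opens and the cones as basis.
\end{enumerate}
A model on $X$ is good if $J_i\subseteq\val{P(\bar a)}$ is arithmetical for each letter $P$.
\end{lemma}
\begin{proof}
In both cases the basic sets are connected and inclusion between them is arithmetical. Use induction on formulas. The steps for $\wedge$ and $\forall$ are immediate. We have $J_i\subseteq\val{A\to B}$ iff every basic subset of $J_i\cap\val A$ is contained in $\val B$.

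It remains to say when $J_i$ is contained in a union of open sets. In case 1, this holds iff every closed rational subinterval of $J_i$ is covered by finitely many basic sets, each contained in a member of the union. In case 2, it holds iff $J_i$ is contained in a member of the union.
\end{proof}

\subsection{Arithmetic inside predicate logic}

Let $\La^+$ be $\La$ with a binary relation symbol $\le$ and ternary relation symbols $G$ and $S$. For an $\La^+$-formula $A$, let $A^\flat$ be the predicate formula given by the usual elimination of function symbols and equality. That is, we unnest terms, replace
\[
u=v,\qquad u=0,\qquad u=1,\qquad u+v=w,\qquad u\cdot v=w
\]
by five predicate letters, and regard $\le,G,S$ as three more letters. The predicate sentence $\Base$ says that
\begin{itemize}
\item the letter for equality is an equivalence relation and a congruence for all eight letters,
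\item the letters for $0,1,+,\cdot$ are total, and single-valued up to this equivalence,
\item the six letters other than $G$ and $S$ satisfy excluded middle.
\end{itemize}

Let $*$ be a substitution, and reason in $\HA+\Base^*$. By decidability we can take least witnesses in the totality axioms. This defines an $\La^+$-structure $\mathcal N$ whose domain consists of \emph{all} numbers. We write $\approx,\preceq,\oplus$ for its equality, order and addition. The relations $\approx$ and $\preceq$ are decidable, and $(A^\flat)^*$ is equivalent to the assertion that $A$ holds in $\mathcal N$. Define $\nu(n)$ by recursion: $\nu(0)$ is the zero of $\mathcal N$, and $\nu(n+1)$ is obtained by adding the one of $\mathcal N$ to $\nu(n)$.

A substitution is \emph{standard} if it gives the six letters other than $G,S$ their usual meaning. In that case $\HA$ proves $\Base^*$ and $(A^\flat)^*\leftrightarrow A[G^*,S^*]$, where brackets denote substitution for $G$ and $S$.

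\section{Box translation and realizability}

This section proves the following reduction.

\begin{theorem}\label{reduction}
Let $F$ be a mixed sentence, and suppose that $\val F\neq X$ in a good topological model on $X$. Then $\U\nvdash F^*$ for some parameter-free substitution $*$.
\end{theorem}

The relativized logic can be read off at once, so we treat it first.

\begin{corollary}\label{relative}
If $\HA\subseteq T\subseteq\U$, then $\QLr(T)=\IQC$.
\end{corollary}
\begin{proof}
Clearly $\IQC\subseteq\QLr(T)$. Suppose $\IQC\nvdash A$. Then $A$ has a Kripke countermodel. The existence of such a countermodel is the satisfiability of one classical predicate sentence, with letters for the nodes, the preorder, membership in the domains and the forcing of atoms. By the arithmetized completeness theorem, there is a countermodel with domains $D_w\subseteq\N$ in which all these relations are arithmetical.

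Give its set of nodes the topology of upward closed sets, and put
\[
\val{D(a)}:=\{w\mid a\in D_w\},\qquad \val{P(\bar a)}:=\{w\mid \bar a\in D_w\text{ and }w\Vdash P(\bar a)\}.
\]
This model is good by Lemma \ref{good}. By induction on $B$, for $\bar a\in D_w$ we have $w\in\val{B^D(\bar a)}$ iff $w\Vdash B(\bar a)$. So $\exists vD(v)\to A^D$ fails at some node, and Theorem \ref{reduction} applies.
\end{proof}

\subsection{Definition of the translation}

Fix a good model on $X$. An \emph{oracle} is a family of open sets $O(q,a)\subseteq X$, for $q,a\in\N$. We say that $a$ is a \emph{legal answer} to the question $q$ at $x$ if $x\in O(q,a)$.

A \emph{program} is a code of a Turing machine that can ask questions and receive answers. A \emph{run at $x$} is a maximal computation in which all answers are legal at $x$. The same question may receive different answers at different times. A run may halt, continue forever, or get stuck at a question with no legal answer. For $Y\subseteq\N$ we write
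\[
e(n)\Downarrow_x Y
\]
if every run of $e$ on input $n$ at $x$ halts with output in $Y$. There is always at least one run, so this implies $Y\neq\emptyset$.

If $e(n)\Downarrow_xY$ and $f(m)\Downarrow_xY'$ for all $m\in Y$, then every run at $x$ of $e$ on $n$ followed by $f$ halts with output in $Y'$. The universal machine, the $s$-$m$-$n$ theorem and the recursion theorem are available as usual. We write $\Lambda m.t$ for a program that carries out $t$ on input $m$. Its code is computed from the other data in $t$ without asking questions.

\begin{definition}\label{realizability}
For each $\La$-sentence $A$ and $x\in X$ we define the set $\rl A_x$ of \emph{realizers of $A$ at $x$}:
\begin{itemize}
\item $\rl A_x:=\N$ for a true equation, and $\rl A_x:=\emptyset$ for a false equation or $\bot$,
\item $\rl{A\wedge B}_x:=\{\langle m,n\rangle\mid m\in\rl A_x,\ n\in\rl B_x\}$,
\item $\rl{A_0\vee A_1}_x:=\{\langle i,m\rangle\mid i<2,\ m\in\rl{A_i}_x\}$,
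\item $\rl{\exists vA}_x:=\{\langle n,m\rangle\mid m\in\rl{A(n)}_x\}$,
\item $e\in\rl{A\to B}_x$ iff $x\in\Box\{y\mid e(m)\Downarrow_y\rl B_y\text{ for all }m\in\rl A_y\}$,
\item $e\in\rl{\forall vA}_x$ iff $x\in\Box\{y\mid e(n)\Downarrow_y\rl{A(n)}_y\text{ for all }n\}$.
\end{itemize}
We put $|A|:=\{x\mid\rl A_x\neq\emptyset\}$.
\end{definition}

The boxes stand where the box translation puts them. The first item below is the counterpart of $A^\Box\to\Box A^\Box$.

\begin{lemma}\label{open}
\begin{enumerate}
\item The set $\{x\mid e\in\rl A_x\}$ is open. Hence $|A|$ is open.
\item $\rl{\neg A}_x=\N$ if $x\in\Box(X\setminus|A|)$, and $\rl{\neg A}_x=\emptyset$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows by induction on $A$. Item 2 holds because $e(m)\Downarrow_y\emptyset$ is impossible.
\end{proof}

\begin{definition}
Given an oracle and a parameter-free substitution $*$, a mixed formula $A(\bar v)$ is \emph{faithful} if
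\begin{itemize}
\item[(F1)] $|A^*(\bar a)|\subseteq\val{A(\bar a)}$ for all $\bar a$,
\item[(F2)] there is a program $p_A$ with $p_A(\bar a)\Downarrow_x\rl{A^*(\bar a)}_x$ whenever $x\in\val{A(\bar a)}$.
\end{itemize}
\end{definition}

For faithful $A$ we have $|A^*(\bar a)|=\val{A(\bar a)}$.

\begin{lemma}\label{faithful}
Equations and $\bot$ are faithful, and the faithful formulas are closed under $\wedge$, $\to$ and $\forall$. In particular, a negative $\La$-sentence is realized at every point if it is true, and at no point if it is false.
\end{lemma}
\begin{proof}
The cases of equations, $\bot$ and $\wedge$ are immediate. Let $A$ and $B$ be faithful. We suppress the arguments $\bar a$.

If $x\in|A^*\to B^*|$, then $x$ has a neighbourhood $V$ with $V\cap|A^*|\subseteq|B^*|$. So $x\in\val{A\to B}$. Conversely, suppose $x\in\val{A\to B}$. At every point of this open set at which $A^*$ has a realizer, $p_B$ produces a realizer of $B^*$. So $\Lambda m.p_B(\bar a)$ realizes $A^*\to B^*$ at $x$.

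If $x\in|\forall vA^*|$, then a neighbourhood of $x$ lies in every $|A^*(n)|$, so $x\in\val{\forall vA}$. Conversely, $\Lambda n.p_A(\bar a,n)$ realizes $\forall vA^*$ at every point of $\val{\forall vA}$.
\end{proof}

\begin{proposition}\label{sound}
For every oracle, if $\U$ proves the sentence $A$, then $|A|=X$.
\end{proposition}
\begin{proof}
Consider a natural deduction in $\U$ of $A(\bar v)$ from assumptions $A_1(\bar v),\dots,A_k(\bar v)$. By induction on the deduction we find a program $p$ such that, for all $x$,
\[
p(\bar a,m_1,\dots,m_k)\Downarrow_x\rl{A(\bar a)}_x\quad\text{whenever } m_i\in\rl{A_i(\bar a)}_x\text{ for all }i.
\]

\emph{Logic.} Realizers of the assumptions at $x$ remain realizers on a neighbourhood of $x$, by Lemma \ref{open}. So for the introduction of $\to$ or $\forall$ we may output $\Lambda n.p'(\bar a,\bar m,n)$, where $p'$ is the program for the premise. For their elimination we run programs in sequence, using $\Box Y\subseteq Y$. The rules for $\wedge,\vee,\exists$ use pairing, projections and case distinction, as in Kleene's realizability. The rule for $\bot$ holds vacuously.

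\emph{True negative sentences} are covered by Lemma \ref{faithful}.

\emph{Induction.} Let $m$ realize $A(0)$, and let $g$ realize $\forall v(A(v)\to A(v+1))$, throughout an open set $V$. Let $f(0)$ output $m$. Let $f(n+1)$ run $f(n)$ and $g(n)$, and apply the second output to the first. By induction, $f(n)\Downarrow_y\rl{A(n)}_y$ for all $n$ and all $y\in V$. So $f$ realizes $\forall vA$ throughout $V$.

\emph{Transfinite induction.} Let $g$ realize the antecedent throughout an open set $V$. By the recursion theorem, let $f(n)$ run $g(n)$ and apply its output to $c:=\Lambda u.\Lambda w.f(u)$. Suppose that $f(u)\Downarrow_y\rl{A(u)}_y$ for all $u\prec n$ and $y\in V$. Since $u\prec n$ has a realizer only if it is true, $c$ realizes $\forall u(u\prec n\to A(u))$ throughout $V$. So $f(n)\Downarrow_y\rl{A(n)}_y$ for $y\in V$. By well-foundedness, $f$ realizes $\forall vA$ throughout $V$.

\emph{Markov's Principle.} Suppose $d$ realizes $\forall v(A\vee\neg A)$ at $x$, and $x\in|\neg\neg\exists vA|$. Choose a connected open neighbourhood $J$ of $x$ throughout which $d$ is a realizer. For each $n$, the disjoint open sets $|A(n)|$ and $|\neg A(n)|$ cover $J$. Hence one of them contains $J$.

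By Lemma \ref{open}, $x$ lies in the closure of $|\exists vA|$. So $J$ meets some $|A(n_0)|$, and therefore $J\subseteq|A(n_0)|$. Now run $d(0),d(1),\dots$ in turn until some $d(n)$ has an output $\langle0,m\rangle$, and then output $\langle n,m\rangle$. Every run at $x$ halts with $n\le n_0$, because $\rl{\neg A(n_0)}_x=\emptyset$. Its output realizes $\exists vA$ at $x$.
\end{proof}

\subsection{The translation commutes with a substitution}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $Z$ be an arithmetical set that computes the relation $J_i\subseteq J_k$ and the relations $J_i\subseteq\val{A(\bar a)}$, for the finitely many subformulas $A$ of $F$ and for the letters of $F$ applied to distinct variables. Take $C$ from Lemma \ref{KP}. Index its columns effectively by the pairs $(P,\bar a)$, where $P$ is a letter of $F$. Choose negative formulas $\sigma_P(\bar v,m)$ such that $\sigma_P(\bar a,m)$ is true iff $m\in C_{P,\bar a}$. Put
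\[
P^*(\bar v):=\forall m\bigl(\neg\sigma_P(\bar v,m)\vee\neg\neg\sigma_P(\bar v,m)\bigr).
\]
The oracle has three kinds of question.
\begin{enumerate}
\item $(A_0\vee A_1,\bar a)$, for a subformula $A_0\vee A_1$ of $F$. The answer $i<2$ is legal exactly on $\val{A_i(\bar a)}$.
\item $(\exists vA,\bar a)$, for a subformula $\exists vA$ of $F$. The answer $n$ is legal exactly on $\val{A(\bar a,n)}$.
\item $(P,\bar a,m)$. The answer $1$ if $m\in C_{P,\bar a}$, and $0$ otherwise, is legal exactly on $\val{P(\bar a)}$.
\end{enumerate}
No other answers are legal. We show that every subformula of $F$ is faithful.

First consider a letter $P$. By Lemmas \ref{open} and \ref{faithful}, at every point the realizers of $\neg\sigma_P(\bar a,m)\vee\neg\neg\sigma_P(\bar a,m)$ are exactly the pairs whose first entry is the $m$-th bit of $C_{P,\bar a}$. Take the program which, on input $m$, asks $(P,\bar a,m)$ and pairs the answer with $0$. It realizes $P^*(\bar a)$ throughout $\val{P(\bar a)}$. This gives (F2).

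For (F1), suppose that $e$ realizes $P^*(\bar a)$ at a point $x\notin\val{P(\bar a)}$. Fix a basic neighbourhood $J$ of $x$ throughout which $e$ is a realizer. Given $m$, search for a basic set $J_i\subseteq J$ and a halting computation of $e$ on $m$ such that
\begin{itemize}
\item no question of the form $(P,\bar a,m')$ is asked,
\item every answer is legal throughout $J_i$.
\end{itemize}
This search is recursive in $Z$ and the columns other than $C_{P,\bar a}$.

The search succeeds. Indeed, take any run of $e$ on $m$ at $x$. It halts, so it asks no question $(P,\bar a,m')$, since these have no legal answer at $x$. Its finitely many answers are legal on a basic neighbourhood of $x$ inside $J$.

Any computation that the search finds is a run at each point of the nonempty set $J_i\subseteq J$. So the first entry of its output is the $m$-th bit of $C_{P,\bar a}$. We have computed this column from $Z$ and the others, contrary to Lemma \ref{KP}. This proves (F1).

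Equations, $\bot$ and the steps for $\wedge,\to,\forall$ are covered by Lemma \ref{faithful}. For $\vee$ and $\exists$, (F1) is immediate from the induction hypothesis. For (F2), ask the corresponding question of the first or second kind, run the program for the disjunct or instance named by the answer, and pair the answer with the output.

Hence $|F^*|=\val F\neq X$. By Proposition \ref{sound}, $\U\nvdash F^*$.
\end{proof}

\section{Categoricity in $\HA+\MP$}

\subsection{Definition of the axioms}

\begin{definition}
The $\La^+$-sentence $\Ar$ is the conjunction of the axioms for commutative semirings with $0$ and $1$, the axioms saying that $\le$ is a linear order, and the universal closures of
\[
0\le u,\qquad \neg\,1\le0,\qquad u\le v\leftrightarrow u+w\le v+w,\qquad u\le v\vee v+1\le u.
\]
The $\La^+$-sentence $\App$ is the conjunction of
\begin{itemize}
\item[G1.] $\forall t\forall u\exists j\,G(t,u,j)$,
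\item[G2.] $\forall t\forall u\forall i\forall j\,(G(t,u,i)\wedge G(t,u,j)\to j\le i+1)$,
\item[G3.] $\forall t\forall k\,\neg\neg\exists u\exists j\,(G(t,u,j)\wedge k\le j)$,
\item[G4.] $\neg\forall t\exists u\exists j\,(G(t,u,j)\wedge\neg\,j\le0)$.
\end{itemize}
Finally, $\Cat$ is the predicate sentence $\Base\wedge\Ar^\flat\wedge\App^\flat$.
\end{definition}

One may read $G(t,u,j)$ as ``$j$ is an approximate value of the $t$-th function at $u$''. The axioms G3 and G4 contradict each other classically. They are nevertheless consistent with $\MP$.

\begin{lemma}\label{consistent}
Let $A$ be a sentence of $\La\cup\{S\}$, and let $B$ be a parameter-free $\La$-formula such that $A[B]$ is true. Then there is a parameter-free standard substitution $*$ with $S^*=B$ and
\[
\U\nvdash\neg(\Cat\wedge A^\flat)^*.
\]
\end{lemma}
\begin{proof}
In $\neg(\Cat\wedge A^\flat)$, give the six arithmetical letters their usual meaning and replace $S$ by $B$. The result is a mixed sentence $F$ whose only letter is $G$.

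Let $q_0,q_1,\dots$ be an effective enumeration of the rationals. Define a model on $\R$ by
\[
\val{G(t,u,j)}:=\{r\in\R\mid j-1<u\cdot|r-q_t|<j+1\}.
\]
It is good by Lemma \ref{good}. We check that G1--G4 have value $\R$.

Every nonnegative real is at distance less than $1$ from some natural number, which gives G1. Two such natural numbers differ by at most $1$, which gives G2. The value of $\exists u\exists j(G(t,u,j)\wedge k\le j)$ contains every $r\neq q_t$. So it is dense, which gives G3.

The value of $\exists u\exists j(G(t,u,j)\wedge\neg\,j\le0)$ does not contain $q_t$. The intersection of these sets over all $t$ therefore contains no rational, and has empty interior. This gives G4.

The remaining conjuncts are true $\La$-sentences and the equality axiom for $G$. So $\val F=\emptyset$, and Theorem \ref{reduction} supplies $G^*$.
\end{proof}

\subsection{Decidable cuts}

\begin{lemma}\label{cut}
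For every substitution $*$ there is a formula $I(j)$, with an additional parameter $k$, for which $\HA+\Base^*+(\Ar^\flat)^*$ proves the following. If $k\not\approx\nu(n)$ for all $n$, then for all $i,j$:
\begin{enumerate}
\item $I(j)\vee\neg I(j)$,
\item if $I(i)$ and $j\preceq i\oplus\nu(1)$, then $I(j)$,
\item if $j\preceq\nu(0)$, then $I(j)$,
\item if $k\preceq j$, then $\neg I(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We reason in the stated theory. By induction, $\nu(m+n)\approx\nu(m)\oplus\nu(n)$. The axioms $\Ar$ also show that $u\oplus u\preceq w\oplus w$ implies $u\preceq w$. Define
\[
a\ll b\quad:\Longleftrightarrow\quad\forall n\ \ a\oplus\nu(n)\preceq b.
\]
This relation is preserved when $a$ decreases or $b$ increases, and it excludes $b\preceq a\oplus\nu(1)$. If $\nu(n)\preceq k$, then $k\not\preceq\nu(n)$ by the hypothesis on $k$, and so $\nu(n+1)\preceq k$. Hence $\nu(0)\ll k$ by induction.

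Suppose $a\ll b$, and let $j$ be arbitrary. If $j\oplus j\preceq a\oplus b$, then for every $n$
\[
(j\oplus\nu(n))\oplus(j\oplus\nu(n))\preceq a\oplus\nu(2n)\oplus b\preceq b\oplus b,
\]
so $j\ll b$. Otherwise $a\oplus b\preceq j\oplus j$. Then for every $n$
\[
(a\oplus\nu(n))\oplus(a\oplus\nu(n))\preceq a\oplus b\preceq j\oplus j,
\]
so $a\ll j$.

We now define $a_j,b_j$ by recursion on $j$. Every number $j$ is also an element of $\mathcal N$, and stage $j$ deals with that element. Put $(a_0,b_0):=(\nu(0),k)$ and
\[
(a_{j+1},b_{j+1}):=
\begin{cases}
(\max(a_j,j),\ b_j)&\text{if } j\oplus j\preceq a_j\oplus b_j,\\
(a_j,\ \min(b_j,j))&\text{otherwise.}
\end{cases}
\]
Here $\max$ and $\min$ refer to $\preceq$, with ties resolved in favour of the first argument. All case distinctions are decidable, so induction shows that the finite sequences satisfying this recursion exist and are unique. Let $I(j)$ say that the first case applies at stage $j$. Item 1 follows.

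By induction and the previous calculation, $a_j\ll b_j$ for all $j$. The $a_j$ increase and the $b_j$ decrease, so $a_m\ll b_n$ for all $m,n$. Moreover, $I(i)$ implies $i\preceq a_{i+1}$, and $\neg I(j)$ implies $b_{j+1}\preceq j$. Therefore
\[
I(i)\wedge\neg I(j)\to i\ll j,\qquad \neg I(j)\to\nu(0)\ll j,\qquad I(j)\to j\ll k.
\]
Together with item 1, these give items 2, 3 and 4.
\end{proof}

\begin{theorem}\label{categoricity}
For every substitution $*$ there is an $\La$-formula $B$, with the same parameters, such that for every sentence $A$ of $\La\cup\{S\}$
\[
\HA+\MP\vdash\Cat^*\to\bigl((A^\flat)^*\leftrightarrow A[B]\bigr).
\]
\end{theorem}
\begin{proof}
Reason in $\HA+\MP+\Cat^*$. We first show that every $k$ satisfies $\exists n\,(k\approx\nu(n))$.

Suppose that $k\not\approx\nu(n)$ for all $n$, and take $I$ from Lemma \ref{cut}. Fix $t$, and put
\[
H(u):=\exists j\,\bigl(G^*(t,u,j)\wedge\neg I(j)\bigr).
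\]
This formula is decidable. Given $u$, G1 provides $i$ with $G^*(t,u,i)$. If $\neg I(i)$, then $H(u)$. If $I(i)$, then every $j$ with $G^*(t,u,j)$ satisfies $I(j)$, by G2 and item 2 of the lemma. In that case $\neg H(u)$.

By G3 and item 4, we have $\neg\neg\exists uH(u)$. By $\MP$ there are $u,j$ with $G^*(t,u,j)$ and $\neg I(j)$. By item 3, $j\not\preceq\nu(0)$. Since $t$ was arbitrary, this contradicts G4.

We have shown $\neg\neg\exists n\,(k\approx\nu(n))$. A second application of $\MP$ removes the double negation.

By induction and $\Ar$, the map $\nu$ preserves $0,1,+,\cdot$ up to $\approx$, and $\nu(m)\approx\nu(n)$ implies $m=n$. Hence $\nu$ is an isomorphism from the numbers onto $\mathcal N$ modulo $\approx$. Let
\[
B(n,e,s):=S^*(\nu(n),\nu(e),\nu(s)).
\]
An external induction on formulas $A(\bar v)$ shows that $A(\nu(\bar n))$ holds in $\mathcal N$ iff $A[B](\bar n)$. Surjectivity of $\nu$ is used for the quantifiers.
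\end{proof}

\section{The predicate logic of $\HA+\MP$}

We attach a predicate sentence $F_\pi$ to each $\Pi_2$-sentence $\pi=\forall n\exists m\,R(n,m)$, where $R$ is $\Delta_0$.

Fix a standard G\"odel numbering of $\La$, with variables $v_0,v_1,\dots$. Regard $s$ as the code of an assignment that gives $v_i$ the value $(s)_i$, and write $s[i:=u]$ for the modified assignment. For a formula $Y(e,s)$, let $\Phi(Y;e,s)$ be the disjunction of
\begin{itemize}
\item ``$e$ codes an equation that is true under $s$'',
\item $\exists a\exists b\,\bigl(e=\gn{a\circ b}\wedge(Y(a,s)\circ Y(b,s))\bigr)$, for $\circ\in\{\wedge,\vee,\to\}$,
\item $\exists a\exists i\,\bigl(e=\gn{\mathsf Qv_i\,a}\wedge\mathsf Qu\,Y(a,s[i:=u])\bigr)$, for $\mathsf Q\in\{\forall,\exists\}$.
\end{itemize}
The corners here denote the primitive recursive operations on codes.

\begin{definition}
Let $\theta_\pi$ be the following sentence, written in $\La\cup\{S\}$:
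\[
\forall n\Bigl(\forall n'\le n\,\exists m\,R(n',m)\to\forall e\forall s\,\bigl(S(n+1,e,s)\leftrightarrow\Phi(S(n,\cdot,\cdot);e,s)\bigr)\Bigr).
\]
We put $F_\pi:=\neg(\Cat\wedge\theta_\pi^\flat)$.
\end{definition}

\subsection{The Soundness Theorem}

\begin{theorem}\label{soundness}
If $\pi$ is true, then $F_\pi\in\QL(\HA+\MP)$.
\end{theorem}
\begin{proof}
By Theorem \ref{categoricity}, it suffices to show $\HA\vdash\neg\theta_\pi[B]$ for every $\La$-formula $B(n,e,s)$, possibly with parameters $\bar z$.

Since $\pi$ is true, $\HA$ proves $\forall n'\le n\,\exists mR(n',m)$ for each numeral $n$. So for each numeral $n$,
\[
\HA+\theta_\pi[B]\vdash\forall e\forall s\,\bigl(B(n+1,e,s)\leftrightarrow\Phi(B(n,\cdot,\cdot);e,s)\bigr).
\]
Give atomic formulas depth $0$. An external induction on the $\La$-formula $E$ now shows that, for each numeral $n$ greater than the depth of $E$,
\begin{equation}\label{tarski}
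\HA+\theta_\pi[B]\vdash B(n,\gn E,s)\leftrightarrow E((s)_0,(s)_1,\dots).
\end{equation}

We may assume that $\bar z$ is $v_2,\dots,v_l$. Let $E(v_0,v_1,\bar z)$ be an $\La$-formula expressing $\neg B(v_0,v_1,\langle v_0,v_1,\bar z\rangle)$. Take $n$ greater than its depth, and put $s:=\langle n,\gn E,\bar z\rangle$. Then (\ref{tarski}) gives
\[
B(n,\gn E,s)\leftrightarrow\neg B(n,\gn E,s),
\]
which is intuitionistically contradictory.
\end{proof}

\subsection{The Completeness Theorem}

\begin{theorem}\label{completeness}
If $F_\pi\in\QL(\U)$, then $\pi$ is true.
\end{theorem}
\begin{proof}
Suppose that $\exists mR(n_0,m)$ is false. Define $\La$-formulas $Y_0:=\bot$ and $Y_{i+1}(e,s):=\Phi(Y_i;e,s)$, and put
\[
B(n,e,s):=\bigvee_{i\le n_0}\bigl(n=i\wedge Y_i(e,s)\bigr).
\]
The premise inside $\theta_\pi$ can be true only for $n<n_0$. For these $n$ the conclusion holds by the definition of $B$. So $\theta_\pi[B]$ is true. By Lemma \ref{consistent}, $\U\nvdash F_\pi^*$ for some substitution $*$.
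\end{proof}

\begin{theorem}\label{main}
Let $T$ be an r.e.\ theory with $\HA+\MP\subseteq T\subseteq\U$. Then $\QL(T)$ is $\Pi^0_2$-complete. In particular, $\QL(\HA+\MP)$ is not recursively axiomatizable.
\end{theorem}
\begin{proof}
We have $A\in\QL(T)$ iff for every substitution for the finitely many letters of $A$ there is a $T$-proof of $A^*$. This is a $\Pi^0_2$ condition. By Theorems \ref{soundness} and \ref{completeness}, $\pi$ is true iff $F_\pi\in\QL(T)$. The map $\pi\mapsto F_\pi$ is recursive, and the set of true $\Pi_2$-sentences is $\Pi^0_2$-complete.
\end{proof}

Unlike the relativized logic, $\QL(T)$ is sensitive to the arithmetical strength of $T$.

\begin{corollary}
For each $T$ as in Theorem \ref{main} there is a true $\Pi_1$-sentence $\rho$ such that $\QL(T)\subsetneq\QL(T+\rho)$.
\end{corollary}
\begin{proof}
By Lemma \ref{consistent}, there is a parameter-free standard substitution $*$ such that $T+\Cat^*$ is consistent. The $\Pi_1$-theorems of this theory are true and form an r.e.\ set, so some true $\Pi_1$-sentence $\rho$ is not among them. Since $*$ is standard, $(\Cat\to\rho^\flat)\notin\QL(T)$. By Theorem \ref{categoricity}, $(\Cat\to\rho^\flat)\in\QL(T+\rho)$.
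\end{proof}

\subsection*{Open problems}
\begin{enumerate}
\item The sentence $\Cat$ contradicts the double negation shift $\mathsf{DNS}$, that is, the schema $\forall x\neg\neg A\to\neg\neg\forall xA$. Our argument therefore says nothing about $\HA+\MP+\mathsf{DNS}$. Is the predicate logic of this theory r.e.?
\item The sentences $F_\pi$ use ternary letters. Is the fragment of $\QL(\HA+\MP)$ with only unary letters r.e.?
\end{enumerate}

\end{document}
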